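\documentclass{ws-mpla}

\begin{document}

\markboth{}{A zero of the tree amplitude and $CP$ violation in $B\to K\pi^+\pi^-$}

\title{A zero of the tree amplitude and penguin-independent\\
$CP$ violation in $B\to K\pi^+\pi^-$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The $\pi K$ $S$- and $P$-wave phase shifts cross just below the $K^*(892)$. The factorized tree amplitude of $B^0\to(K^0\pi^+)\pi^-$ therefore has a zero inside the Dalitz plot, around which its phase turns by $2\pi$. We prove that such a zero turns the triangle inequality between the $B^0$ and $\bar B^0$ amplitudes into an equality, for any continuous penguin amplitude that does not vanish at the same point. Given the tree amplitude, the two Dalitz densities then determine the magnitude of the Jarlskog invariant and, for smooth amplitudes, the complex penguin amplitude up to an overall sign. No isobar model or fitted penguin parameter is needed.
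\end{abstract}

\ccode{PACS Nos.: 13.25.Hw, 13.75.Lb, 11.30.Er}

\section{Introduction}

A direct $CP$ asymmetry in a charmless $B$ decay depends on a weak phase and on a strong phase, and the latter is usually unknown.
In three-body decays part of the strong phase comes from meson-meson scattering, which has been measured.
We consider $B\to K\pi^+\pi^-$ decays at low $K\pi$ mass.
The LHCb Collaboration has observed an asymmetry of $-0.308\pm0.062$ in $B^0\to K^*(892)^+\pi^-$\cite{LHCb18} and has recently analyzed the charged mode in detail\cite{LHCb26}.

Loiseau {\it et al.}\cite{Loiseau} and El-Bennich {\it et al.}\cite{ElBennich} wrote the $B\to(K\pi)\pi$ amplitudes, within QCD factorization\cite{BBNS}, in terms of the $K\pi$ scalar and vector form factors.
They left out hard spectator scattering and annihilation, and they fitted four complex penguin parameters $c_{4,6}^{u,c}$ to the data.
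Later formulations use two-meson distribution amplitudes\cite{KMV} or dispersion relations\cite{Heuser}, but the penguin amplitude must still be calculated or parametrized.

In two-body decays, triangle inequalities give bounds on the weak phase $\gamma$ without knowledge of the strong phases\cite{FM}.
Determinations of $\gamma$ from $B\to K\pi\pi$ combine isobar fits of several modes through flavor symmetries\cite{CPS,BGM}.
The closest to ours is that of Bediaga, Guerrer and de Miranda\cite{BGM}, who take the penguin amplitude from $B^+\to K^+\pi^+\pi^-$ and use the $\chi_{c0}$ as a phase reference.
They also stress that interference produces local asymmetries without any short-distance strong phase.

Here we show that the $\pi K$ phases allow one to dispense with a description of the penguin amplitude altogether.
Factorization is used only for the color-allowed tree amplitude, in which these phases create a vortex.
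Such phase singularities are familiar in optics\cite{Nye}, where they serve to remove sign ambiguities from interferograms\cite{spiral}.
To our knowledge the vortex of the tree amplitude and its consequences for $CP$ violation have not been noticed before.

\section{Amplitudes and the zero of their tree part}

With $\lambda_p=V_{pb}V_{ps}^*$ and $\lambda_c=-\lambda_u-\lambda_t$, the effective Hamiltonian\cite{BBNS} reads
\begin{equation}
H_{eff}=\frac{G_F}{\sqrt2}\Big[\lambda_u\,(O^u-O^c)-\lambda_t\,(O^c+O^{pen})\Big]+h.c.
\end{equation}
Here $O^p=C_1O_1^p+C_2O_2^p$, and $O^{pen}$ collects the QCD penguin, electroweak penguin and dipole terms.
Let $U$ and $P$ be the exact matrix elements of $O^u-O^c$ and $O^c+O^{pen}$ for $\bar B^0\to(\bar K^0\pi^-)\pi^+$.
They depend on $x=(s,z)$, where $s=m_{K\pi}^2$ and $z$ is the cosine of the angle between the two pions in the $K\pi$ rest frame.
Up to overall phases, the $B^0$ and $\bar B^0$ amplitudes at $CP$-conjugate points are
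\begin{equation}
\label{AAbar}
A=C+i\eta\,U,\qquad \bar A=C-i\eta\,U,
\end{equation}
with
\begin{equation}
C=\frac{G_F}{\sqrt2}\Big(|\lambda_t|P+|\lambda_u|\cos\gamma'\,U\Big),\qquad
\eta=\frac{G_F}{\sqrt2}|\lambda_u|\sin\gamma'=\frac{G_F}{\sqrt2}\frac{J}{|\lambda_t|}.
\end{equation}
The angle $\gamma'=\arg(-\lambda_t/\lambda_u)$ differs from $\gamma$ by about $1^\circ$, and $J={\rm Im}(\lambda_u\lambda_t^*)$ is the Jarlskog invariant.
The observables are the Dalitz densities $I=|A|^2$ and $\bar I=|\bar A|^2$, for which
\begin{equation}
\label{sumdiff}
I-\bar I=4\eta\,{\rm Im}(CU^*),\qquad I+\bar I=2|C|^2+2\eta^2|U|^2 .
\end{equation}

We shall use no model for $C$.
It contains the charming penguins, the penguin annihilation and spectator terms and the electroweak penguins, with all their partial waves and rescattering.

The function $U$ is much simpler.
Its factorized value, which is the $a_1$ term of Ref.~\refcite{ElBennich}, is
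\begin{equation}
\label{U0}
U_0=u(s)\,[z-z_T(s)],
\end{equation}
\begin{equation}
u=4a\,p\,p'F_1f_1,\qquad
z_T=-\frac{(M_B^2-m_\pi^2)(m_K^2-m_\pi^2)}{4s\,p\,p'}\,\frac{F_0f_0}{F_1f_1}.
\end{equation}
The momenta $p$ and $p'$ are those of the pion of the pair and of the other pion in the $K\pi$ frame, and $a\simeq1$.
The $B\to\pi$ form factors $F_{0,1}(s)$ are real and positive, and $f_{0,1}(s)$ are the $K\pi$ scalar and vector form factors.
These functions are constrained by $B\to\pi\ell\nu$, $\tau\to K\pi\nu_\tau$, $K_{\ell3}$ and $\pi K$ scattering data.

Below 1~GeV inelasticity is negligible, and by Watson's theorem\cite{Watson} the phases of $f_{0,1}$ are the isospin-$1/2$ phase shifts $\delta_{0,1}$.
Hence
\begin{equation}
z_T=-\varrho(s)\,e^{i(\delta_0-\delta_1)},\qquad \varrho>0 .
\end{equation}
Consider the rectangle
\begin{equation}
R:\qquad 0.80\ {\rm GeV}\le m_{K\pi}\le0.95\ {\rm GeV},\qquad |z|\le0.6,
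\end{equation}
with boundary $\Gamma$.
It lies away from the other resonance bands, since $m_{\pi\pi}\gtrsim2$~GeV there.
The measured difference $\delta_0-\delta_1$ is about $+20^\circ$ at the lower mass and $-100^\circ$ at the upper one\cite{piK}.
The known form factors\cite{ElBennich,JOP} give $\varrho\lesssim0.25$ in between.

Now follow $v=z-z_T$ counterclockwise along $\Gamma$.
One has successively ${\rm Re}\,v<0$ on the side $z=-0.6$, ${\rm Im}\,v<0$ at the upper mass, ${\rm Re}\,v>0$ on the side $z=0.6$, and ${\rm Im}\,v>0$ at the lower mass.
The phase of $v$ thus increases by $2\pi$.
Since $u$ has no zero in $R$, {\it the winding number of $U_0$ along $\Gamma$ is one}.
The corresponding zero $x_0=(s_0,z_0)$ is given by
\begin{equation}
\label{x0}
\delta_0(s_0)=\delta_1(s_0),\qquad z_0=-\varrho(s_0).
\end{equation}
It is simple, meaning that the map $(s,z)\mapsto U_0$ has an invertible Jacobian there, because ${\rm Im}\,z_T'=\varrho\,(\delta_1'-\delta_0')\neq0$.

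Moderate corrections cannot remove this zero.
Suppose that
\begin{equation}
\label{hyp}
|U-U_0|\le\epsilon(x)\ \ \hbox{in }R,\qquad \epsilon<|U_0|\ \ \hbox{on }\Gamma .
\end{equation}
Then $U_0+t(U-U_0)$ does not vanish on $\Gamma$ for $0\le t\le1$, so $U$ also has winding number one.
On $\Gamma$, $|U_0|$ is never smaller than about $\sin20^\circ\simeq1/3$ times its $S$-wave term $|uz_T|$.

The expected corrections are well below this margin.
At leading power the pair is described by a $K\pi$ distribution amplitude\cite{KMV}.
For its asymptotic part, the vertex, spectator and $u-c$ loop corrections multiply the vector current, so they change $a$ and leave $z_T$ untouched.
The higher moments and the chirally enhanced $u-c$ loop enter at order $\alpha_s$.
There is no annihilation at this order, because $O^u$ and $O^c$ contain no $d$ quark.

For orientation, Table~I of Ref.~\refcite{ElBennich} gives the following values of $a$ in the two waves at $s\simeq0.75$~GeV$^2$:
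\begin{align}
a_S&=(1.037-0.017i)-4.4\,(0.003-0.010i)\simeq1.02+0.03i,\nonumber\\
a_P&=(1.050+0.004i)-0.34\,(0.008+0.011i)\simeq1.05 .
\end{align}
In each line the first bracket is $a_1+a_4^u-a_4^c$ and the second term comes from $a_6^u-a_6^c$.
The two values agree within 4\%, although single terms reach 8\%.
These numbers omit spectator scattering and power corrections, so they are an estimate of $\epsilon$ and not a bound.
Of the parameters of Ref.~\refcite{Loiseau}, only the differences $c_i^u-c_i^c$ contribute to $\epsilon$.

\section{$CP$ violation around the zero}

We assume that $U$ and $C$ are continuous in $R$, that $U$ has nonzero winding number along $\Gamma$, and that $I+\bar I>0$ in $R$.
The last condition says only that $C$ does not vanish at a zero of $U$, and it can be checked on the data.
We take $\eta\ne0$, the other case being trivial.

{\it The weak phase is the maximum of a ratio of densities.}
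Under these assumptions,
\begin{equation}
\label{main}
\max_R\frac{\sqrt I-\sqrt{\bar I}}{2|U|}
=\max_R\frac{\sqrt{\bar I}-\sqrt I}{2|U|}
=\frac{G_F}{\sqrt2}\,\frac{|J|}{|\lambda_t|},
\end{equation}
where the maxima run over the points with $U\neq0$.
Each maximum is reached on $\Gamma$ or at a point where the $CP$ asymmetry is $\pm100\%$.

To prove this, note first that $A-\bar A=2i\eta U$, so neither ratio exceeds $|\eta|$.
If $\bar A$ vanishes at a point of $R$, then $A=2i\eta U\neq0$ there.
The first ratio then equals $|\eta|$, and the asymmetry is maximal.

If $\bar A$ has no zero in $R$, its winding number along $\Gamma$ is zero.
The function $\bar A/(i\eta U)$ then has nonzero winding number, and so it takes a real positive value $r$ at some point of $\Gamma$.
At that point $\bar A=r\,i\eta U$ and $A=(r+2)\,i\eta U$, which gives $|A|-|\bar A|=2|\eta||U|$.
Exchanging $A\leftrightarrow\bar A$ and $\eta\to-\eta$ gives the second equality and completes the proof.

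Thus local asymmetries of both signs must occur in $R$, and no choice of short-distance strong phases can suppress them.
The zero is essential.
Without it, a real constant ratio $C/U$ would give $I=\bar I>0$ for any $\eta$, and only an inequality would remain, as in two-body decays.

The proof also controls the error made in replacing $U$ by $U_0$.
Let $Z$ be the set of points of $R$ where $I\bar I=0$.
If Eq.~(\ref{hyp}) holds, with $\epsilon<|U_0|$ on $Z$ as well, then for either sign
\begin{equation}
\label{twosided}
\max_R\frac{\pm(\sqrt I-\sqrt{\bar I})}{2(|U_0|+\epsilon)}
\le|\eta|\le
\max_{\Gamma\cup Z}\frac{\pm(\sqrt I-\sqrt{\bar I})}{2(|U_0|-\epsilon)} .
\end{equation}
The same holds for any other contour around the zero that satisfies these conditions.
By Minkowski's inequality, the lower bound remains valid when $I$, $\bar I$ and $(|U_0|+\epsilon)^2$ are integrated over a bin with a common nonnegative weight.

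{\it The slope of the asymmetry at the zero is predicted.}
At a simple zero $x_0$ one can use ${\rm Re}\,U$ and ${\rm Im}\,U$ as coordinates on the Dalitz plot.
For ${\cal A}=(\bar I-I)/(\bar I+I)$, Eq.~(\ref{sumdiff}) gives
${\cal A}=-2\eta\,{\rm Im}[C(x_0)U^*]/|C(x_0)|^2+o(|U|)$.
Therefore
\begin{equation}
\label{slope}
{\cal A}(x_0)=0,\qquad |\nabla_U{\cal A}|_{x_0}=\frac{2|\eta|}{\sqrt{I(x_0)}} .
\end{equation}
The unknown penguin phase fixes only the direction of this gradient.

{\it The penguin amplitude is uniquely determined.}
Suppose that $U$ and $C$ are real analytic in a connected open region containing a simple zero $x_0$ of $U$, with $I(x_0)>0$.
Then $I$, $\bar I$ and $U$ determine the pair $(\eta,C)$ within this class, up to the trivial change $(\eta,C)\to(-\eta,-C)$.

Indeed, Eq.~(\ref{main}), applied to a small disk around $x_0$, fixes $|\eta|$, and we may choose $\eta>0$.
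From Eq.~(\ref{sumdiff}),
\begin{equation}
\label{recon}
4\eta\,CU^*=\pm\sqrt{8\eta^2|U|^2(I+\bar I)-16\eta^4|U|^4-(I-\bar I)^2}+i\,(I-\bar I).
\end{equation}
If $\tilde C$ is a second solution, the analytic functions $X={\rm Re}(CU^*)$ and $\tilde X={\rm Re}(\tilde CU^*)$ obey $(\tilde X-X)(\tilde X+X)=0$.
One of the two factors must vanish identically.
If it is the first, then $\tilde C=C$.
If it is the second, then $\tilde C=-C^*U/U^*$, which has winding number $\pm2$ on a small circle around $x_0$.
This is impossible, because $\tilde C$ is continuous and $|\tilde C(x_0)|^2=I(x_0)>0$.

The vortex thus removes the usual conjugation ambiguity.
The modulus and phase of $C$ are measured point by point, with no truncation in partial waves.

{\it The angular moments give a closed formula.}
A maximum is not an efficient estimator, and with finitely many waves one can use all the events of a mass bin.
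Take $U=U_0$, and let $A$ and $\bar A$ be polynomials in $z$ with complex zeros $z_k$ and $\bar z_k$.
At the complex point $z=z_T$ they have a common value $A_T$, assumed nonzero, and their derivatives differ by $2i\eta u$.
Hence
\begin{equation}
\label{barrelet}
2|\eta u|=|A_T|\,\bigg|\sum_k\frac1{z_T-z_k}-\sum_k\frac1{z_T-\bar z_k}\bigg| .
\end{equation}
The zeros and $|A_T|$ follow from $I$ and $\bar I$, up to the conjugation of each zero discussed by Barrelet\cite{Barrelet}.
In the region of Eq.~(\ref{recon}) this ambiguity is absent.

For $S$ and $P$ waves only, write $A=S+Vz$ and $I=i_0+i_1z+i_2z^2$.
Define $q=2\,{\rm Im}(SV^*)$, so that $q^2=4i_0i_2-i_1^2$, and use bars for the $\bar B^0$.
Then
\begin{equation}
\Omega(I,\bar I)\equiv|V\bar S-\bar VS|^2=i_0\bar\imath_2+\bar\imath_0i_2-\tfrac12\,(i_1\bar\imath_1+q\bar q).
\end{equation}
Since $S=A_T-Vz_T$ and $\bar S=A_T-\bar Vz_T$, one has $V\bar S-\bar VS=A_T(V-\bar V)=2i\eta uA_T$.
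This gives
\begin{equation}
\label{moments}
\eta^2=\frac{\Omega(I,\bar I)}{4|u|^2|A_T|^2},\qquad
|A_T|^2=i_0+i_1{\rm Re}\,z_T+i_2|z_T|^2+q\,{\rm Im}\,z_T .
\end{equation}
The barred moments must give the same $|A_T|^2$, which tests $z_T$ in every bin.
Equations (\ref{barrelet}) and (\ref{moments}) do not require elasticity, so they also apply in the $K_0^*(1430)$ region.

{\it With the charged mode, the normalization of the tree is not needed.}
Following Ref.~\refcite{BGM}, neglect the tree annihilation and the $u-c$ loop in $B^+\to(K^+\pi^-)\pi^+$, as well as the color-suppressed electroweak penguins.
Isospin then relates its amplitude $A^+$, of density $I^+$, to the neutral ones:
\begin{equation}
A=A^++e^{i\gamma'}\tau,\qquad \bar A=A^++e^{-i\gamma'}\tau,\qquad \tau=G_F|\lambda_u|U/\sqrt2 .
\end{equation}
For $U=U_0$ one has $\tau=g\,v$, with $g\neq0$.
Near $x_0$, $I-I^+=2\,{\rm Re}(A^{+*}e^{i\gamma'}g\,v)+O(|v|^2)$, and $\bar I-I^+$ follows by $\gamma'\to-\gamma'$.
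The operator ${\cal D}=\partial_s+z_T'^*\,\partial_z$ satisfies ${\cal D}v^*=0$ and ${\cal D}v=-2i\,{\rm Im}\,z_T'\ne0$.
Therefore
\begin{equation}
\label{angle}
e^{2i\gamma'}=\left.\frac{{\cal D}(I-I^+)}{{\cal D}(\bar I-I^+)}\right|_{x_0}.
\end{equation}
In the complex coordinate $v$, the curves $I=I^+$ and $\bar I=I^+$ thus cross at the angle $2\gamma'$ (mod $\pi$).

If only $S$ and $P$ waves are present, factorization can be dropped too.
Let $W(A,\bar A)=V\bar S-\bar VS$.
This form is bilinear and antisymmetric, so $W(A,\bar A)=-2i\sin\gamma'\,W(A^+,\tau)$ and $W(A^+,A)=e^{i\gamma'}W(A^+,\tau)$.
Provided that $\tau$ is not proportional to $A^+$, and for the physical signs of the $q$'s,
\begin{equation}
\label{wronsk}
\sin^2\gamma'=\frac{\Omega(I,\bar I)}{4\,\Omega(I,I^+)} .
\end{equation}
This is a version of the method of Ref.~\refcite{BGM} that needs neither an isobar fit nor the $\chi_{c0}$.

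\section{Results and conclusions}

The phase shifts cross at about $35^\circ$\cite{piK}.
There $|f_0/f_0(0)|\simeq1.6$\cite{JOP}, and a Breit--Wigner form gives $|f_1/f_1(0)|\simeq12$.
With these rough values, Eq.~(\ref{x0}) places the zero at
\begin{equation}
m_{K\pi}\simeq0.86\ {\rm GeV},\qquad z_0\simeq-0.07,\qquad m_{\pi\pi}\simeq3.2\ {\rm GeV}.
\end{equation}
The local asymmetry must vanish there and change sign with the slope (\ref{slope}).

A second prediction concerns the phases $\psi=\arg(V/A_T)$ and $\bar\psi=\arg(\bar V/A_T)$.
They are observable through $VA_T^*=(i_1-iq)/2+i_2z_T^*$.
If the $K^*(892)$ saturates the $P$ wave, the relation $V-\bar V=2i\eta u$ gives
\begin{equation}
\cos(\psi-\bar\psi)=\frac{1-2{\cal B}_J/{\cal B}}{\sqrt{1-A_{CP}^2}},\qquad
{\cal B}_J=\frac{\tau_BG_F^2p_c^3}{4\pi}\left|\frac{J}{\lambda_t}\,a\,f_{K^*}F_1\right|^2 .
\end{equation}
Here ${\cal B}=7.5\times10^{-6}$ and $A_{CP}=-0.27$ are the world averages for $B^0\to K^{*+}\pi^-$\cite{PDG}.
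We take $\tau_B=1.517$~ps, $p_c=2.56$~GeV, $J/|\lambda_t|=7.6\times10^{-4}$, $f_{K^*}=0.204$~GeV, $F_1=0.25$ and $|a|=1$.
Then ${\cal B}_J=0.63\times10^{-6}$ and
\begin{equation}
|\psi-\bar\psi|=(30\pm4)^\circ ,
\end{equation}
where the error corresponds to an assumed 10\% uncertainty on $|a|F_1$.
No penguin parameter has been fitted.
With the same inputs, the two-body triangle inequality shows only that $|J|$ exceeds about 47\% of its Standard Model value, whereas Eq.~(\ref{main}) determines it.

Equations (\ref{main}), (\ref{slope}) and (\ref{recon}) are exact in terms of $U$.
Their numerical use rests on Eq.~(\ref{hyp}), that is, on factorization of the color-allowed tree amplitude, whose corrections we have only estimated.
Equations (\ref{angle}) and (\ref{wronsk}) are also sensitive to electroweak penguins.
The main effect is to replace $e^{\pm i\gamma'}$ by $e^{\pm i\gamma'}+\frac32a_{10}|\lambda_t/\lambda_u|$, a shift of about $6^\circ$ for the leading-order value $a_{10}=-0.0015$.

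We have made no fit and no sensitivity study, and two experimental points need care.
In an untagged $K_S\pi^+\pi^-$ sample the $K_S\pi^+$ band also receives an incoherent $\bar B^0$ contribution.
Its $K\pi$ pair has isospin $3/2$ and is not produced at leading power, but it must be subtracted or removed by tagging.
The zero also lies close to the usual $J/\psi$ veto, which favors the moment formula over the local ones.

In conclusion, the measured $\pi K$ phases together with the tree amplitude suffice to extract the weak phase from a single penguin-dominated decay.
The penguin amplitude, with its spectator, annihilation and long-distance charm contributions, becomes an output of the analysis.
A new weak phase in the $b\to s$ penguins would in general give $I\neq\bar I$ at the zero.
Equations (\ref{twosided}) and (\ref{slope}) therefore test the Standard Model without any calculation of the dominant penguin amplitude.

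\begin{thebibliography}{99}

\bibitem{LHCb18}
R. Aaij {\it et al.}, LHCb Collaboration, Phys. Rev. Lett. {\bf 120}, 261801 (2018),
{\it Amplitude analysis of the decay $\bar B^0\to K_S^0\pi^+\pi^-$ and first observation of the $CP$ asymmetry in $\bar B^0\to K^*(892)^-\pi^+$.}

\bibitem{LHCb26}
R. Aaij {\it et al.}, LHCb Collaboration, arXiv:2608.12612,
{\it Amplitude analysis of $B^+\to K^+\pi^+\pi^-$ decays.}

\bibitem{Loiseau}
B. Loiseau, B. El-Bennich, A. Furman, R. Kami\'nski, L. Le\'sniak and B. Moussallam, arXiv:0810.1708,
{\it $\pi K$ interaction effects on $CP$ violation in $B\to K\pi^+\pi^-$ decays.}

\bibitem{ElBennich}
B. El-Bennich {\it et al.}, Phys. Rev. D {\bf 79}, 094005 (2009), erratum {\bf 83}, 039903 (2011), arXiv:0902.3645,
{\it $CP$ violation and kaon-pion interactions in $B\to K\pi^+\pi^-$ decays.}

\bibitem{BBNS}
M. Beneke, G. Buchalla, M. Neubert and C. T. Sachrajda, Nucl. Phys. B {\bf 606}, 245 (2001),
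{\it QCD factorization in $B\to\pi K,\pi\pi$ decays and extraction of Wolfenstein parameters};
M. Beneke and M. Neubert, Nucl. Phys. B {\bf 675}, 333 (2003),
{\it QCD factorization for $B\to PP$ and $B\to PV$ decays.}

\bibitem{KMV}
S. Kr\"ankl, T. Mannel and J. Virto, Nucl. Phys. B {\bf 899}, 247 (2015),
{\it Three-body non-leptonic $B$ decays and QCD factorization};
T. Huber, J. Virto and K. K. Vos, JHEP {\bf 11}, 103 (2020),
{\it Three-body non-leptonic heavy-to-heavy $B$ decays at NNLO in QCD.}

\bibitem{Heuser}
L. A. Heuser {\it et al.}, arXiv:2607.25764,
{\it A dispersive method to study $CP$ asymmetries in hadronic multi-body $B$ decays.}

\bibitem{FM}
R. Fleischer and T. Mannel, Phys. Rev. D {\bf 57}, 2752 (1998),
{\it Constraining the CKM angle $\gamma$ and penguin contributions through combined $B\to\pi K$ branching ratios};
M. Gronau and J. L. Rosner, Phys. Rev. D {\bf 57}, 6843 (1998),
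{\it Weak phase $\gamma$ from ratio of $B\to K\pi$ rates.}

\bibitem{CPS}
M. Ciuchini, M. Pierini and L. Silvestrini, Phys. Rev. D {\bf 74}, 051301 (2006),
{\it New bounds on the CKM matrix from $B\to K\pi\pi$ Dalitz plot analyses};
M. Gronau, D. Pirjol, A. Soni and J. Zupan, Phys. Rev. D {\bf 75}, 014002 (2007),
{\it Improved method for CKM constraints in charmless three-body $B$ and $B_s$ decays.}

\bibitem{BGM}
I. Bediaga, G. Guerrer and J. M. de Miranda, arXiv:hep-ph/0608268,
{\it Extracting CKM $\gamma$ phase from $B^\pm\to K^\pm\pi^+\pi^-$ and $B^0,\bar B^0\to K_s\pi^+\pi^-$.}

\bibitem{Nye}
J. F. Nye and M. V. Berry, Proc. R. Soc. Lond. A {\bf 336}, 165 (1974),
{\it Dislocations in wave trains.}

\bibitem{spiral}
S. F\"urhapter, A. Jesacher, S. Bernet and M. Ritsch-Marte, Opt. Lett. {\bf 30}, 1953 (2005),
{\it Spiral interferometry.}

\bibitem{Watson}
K. M. Watson, Phys. Rev. {\bf 95}, 228 (1954),
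{\it Some general relations between the photoproduction and scattering of $\pi$ mesons.}

\bibitem{piK}
D. Aston {\it et al.}, Nucl. Phys. B {\bf 296}, 493 (1988),
{\it A study of $K^-\pi^+$ scattering in the reaction $K^-p\to K^-\pi^+n$ at 11 GeV/$c$};
J. R. Pel\'aez and A. Rodas, Phys. Rep. {\bf 969}, 1 (2022),
{\it Dispersive $\pi K\to\pi K$ and $\pi\pi\to K\bar K$ amplitudes from scattering data, threshold parameters and the lightest strange resonance $\kappa$ or $K_0^*(700)$.}

\bibitem{JOP}
M. Jamin, J. A. Oller and A. Pich, Nucl. Phys. B {\bf 622}, 279 (2002),
{\it Strangeness-changing scalar form factors.}

\bibitem{Barrelet}
E. Barrelet, Nuovo Cim. A {\bf 8}, 331 (1972),
{\it A new point of view in the analysis of two-body reactions.}

\bibitem{PDG}
S. Navas {\it et al.}, Particle Data Group, Phys. Rev. D {\bf 110}, 030001 (2024),
{\it Review of particle physics.}

\end{thebibliography}
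\end{document}
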